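\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{caveat}{Caveat}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numrmk}[prop]{Remark}
\newtheorem{numex}[prop]{Example}

\newcommand{\qq}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\Gg}{{\mathfrak g}}
\newcommand{\Yy}{{\mathfrak y}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On the de Rham Theorem for Pronilpotent Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a cohomology class of a differential graded algebra {\em invisible} if every morphism to the differential forms of a space kills it. A finite-dimensional nilpotent Lie algebra over $\qq$ has no non-zero invisible classes. A finitely generated pronilpotent one has none in degrees up to two.

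We show that this fails in every degree from three on, even for finitely presented Lie algebras whose cohomology is finite-dimensional and satisfies Poincar\'e duality. The basic example is the Yang--Mills algebra. Its top class vanishes on the associated discrete group, and as a characteristic class of every flat connection on every manifold. In particular, Sullivan's de Rham map need not be injective for minimal algebras with finite-dimensional cohomology.

The proof rests on a vanishing theorem for products of twisted cohomology classes, which comes from the transcendence of the exponential function.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the comparison between the cohomology of a Lie algebra and that of its group, made discrete. Lie algebras and differential graded algebras are defined over $\qq$, unless we say otherwise.

\subsubsection{Nilpotent Lie algebras}

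Let $\Gg$ be a finite-dimensional nilpotent Lie algebra and $G=\exp\Gg$. Integration of invariant forms defines the {\em de Rham map}
\begin{equation}\label{derham}
H^i(\Gg)\longrightarrow H^i(G,\qq)\,,
\end{equation}
whose target is the cohomology of $G$ as an abstract group. The group $G$ is an increasing union of lattices in a nilpotent Lie group, so (\ref{derham}) is bijective, by Nomizu's theorem~\cite{Nom}.

\subsubsection{Pronilpotent Lie algebras}

Now let $\Gg$ be finitely generated and pronilpotent. Passing to the limit over the nilpotent quotients, we still obtain a map~(\ref{derham}), defined on the continuous cohomology of $\Gg$. It is a special case of Sullivan's map~\cite{Sul}
\begin{equation}\label{unit}
H^i(A)\longrightarrow H^i(\langle A\rangle,\qq)\,,
\end{equation}
where $A$ is a minimal algebra and $\langle A\rangle$ its spatial realization.

Surjectivity is lost in the limit. For the free pronilpotent Lie algebra on two generators we have $H^2(\Gg)=0$, whereas Ivanov and Mikhailov~\cite{IM} proved that $H_2(G,\qq)$ is uncountable. See Zhou~\cite{Zhou} for more on the failure of (\ref{unit}) to be bijective.

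Injectivity looks more promising. It holds in all degrees if $A$ is the minimal model of a space (see \cite[\S3]{FH}), and (\ref{derham}) is always injective for $i\leq2$. Moreover, every class of $\Gg$ comes from a nilpotent quotient, where it is detected by a nilmanifold.

\subsubsection{Flat connections}

A flat $\Gg$-valued connection form on a manifold $M$, also known as a $\Gg$-structure, induces a homomorphism from $H^\ast(\Gg)$ to the de Rham cohomology of $M$. These are the characteristic classes of Bernshtein and Rozenfel'd~\cite{BR}. The non-triviality problem for them (see \cite[Chapter~3]{Fuks}) asks whether each non-zero class of $\Gg$ is non-zero on some $\Gg$-structure. For pronilpotent $\Gg$, injectivity of (\ref{derham}) is the rational form of this problem.

\subsubsection{This paper}

We answer the pronilpotent question in the negative. Let $\Gg$ be the completion of the {\bf Yang--Mills Lie algebra}
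\begin{equation}\label{ym}
\Yy_n=\Big\langle x_1,\ldots,x_n\;\Big|\;\sum_{i=1}^n[x_i,[x_i,x_j]]=0\,,\quad j=1,\ldots,n\Big\rangle\,.
\end{equation}
Its Betti numbers are $1,n,n,1$, and its cohomology satisfies Poincar\'e duality, like that of a closed $3$-manifold. For $n=2$ it is the Heisenberg algebra, and there is indeed a $3$-manifold behind it. For $n\geq3$ we prove that
$$\qq=H^3(\Gg)\longrightarrow H^3(G,\qq)\quad\text{is the zero map},$$
and that the top class vanishes on all real or complex $\Gg$-structures (Theorem~\ref{main}). There are similar examples in all higher degrees. We know of no earlier example of a rational minimal algebra with finite-dimensional cohomology for which (\ref{unit}) has a kernel.

\subsubsection{Algebraic arcs}

Here is the mechanism. Let $a(t)$ be a formal arc of closed $1$-forms on a finite complex $X$. The differential $d+a(t)$ computes cohomology with values in a local system, whose monodromies are exponentials of the periods of $a(t)$. If the arc lies on an algebraic curve, these exponentials satisfy only the obvious multiplicative relations. We can therefore move them by a discontinuous derivation of $\cc((t))$, and the derivation moves every cocycle along with them. So twisted classes on $X$ deform in every direction $\alpha$ in the linear span of the arc.

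An abstract algebra has no monodromy, and its twisted classes need not deform. For $\Yy_n$, the twisted complex is the symbol complex of Maxwell's equations. It has cohomology along the light cone and nowhere else, although the light cone spans the whole space. Poincar\'e duality turns this discrepancy into the vanishing of the top class.

\subsubsection{Jump loci}

The closest earlier work concerns algebras which are {\em models} of spaces. Dimca, Papadima and Suciu~\cite{DPS} proved that the first resonance varieties of a $1$-formal group are unions of rational linear subspaces, and Dimca and Papadima~\cite{DP} treated higher degrees. Budur and Wang~\cite{BW} proved that the jump loci of a space with a finite-dimensional model are linear near the trivial character. The use of Ax's theorem in this subject is due to them.

These theorems exclude quasi-isomorphisms between certain algebras and the forms on a finite complex. We have to control all morphisms, to the forms on all spaces. As a by-product, for a Poincar\'e duality algebra, linearity of resonance follows from the existence of a single morphism of non-zero degree (Proposition~\ref{linear}).

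\subsection{Notation}

\subsubsection{Algebras and forms}

An {\bf algebra} $A$ is a non-negatively graded commutative differential graded algebra with $A^0=\qq$. Thus $H^1(A)$ is the space of cocycles of degree one. We write $A_\cc=A\otimes\cc$. We say that $A$ has {\bf duality} in dimension $n$ if $H^\ast(A)$ is finite-dimensional, $H^n(A)\cong\qq$, and all pairings $H^i(A)\times H^{n-i}(A)\to H^n(A)$ are perfect. A generator of $H^n(A)$ is then called the {\em top class}.

For a simplicial set $X$, let $\Omega(X)$ denote the rational polynomial forms on $X$, and $\Omega_\infty(X)$ the compatible families of smooth complex-valued forms on its simplices. Integration identifies their cohomology with $H^\ast(X,\qq)$ and $H^\ast(X,\cc)$, respectively. The realization $\langle A\rangle$ is characterized by
$$\Hom\big(X,\langle A\rangle\big)=\Hom\big(A,\Omega(X)\big)\,,$$
and (\ref{unit}) is induced by the morphism corresponding to the identity of $\langle A\rangle$. See \cite{Sul} and~\cite{BG}.

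\subsubsection{Lie algebras}

A finitely generated pronilpotent Lie algebra is $\Gg=\varprojlim\Gg/\Gg_N$, where $\Gg_N$ is the closed lower central series and each $\Gg/\Gg_N$ is finite-dimensional. We put
$$C(\Gg)=\varinjlim\Lambda(\Gg/\Gg_N)^\vee\,,\qquad G=\varprojlim\exp(\Gg/\Gg_N)\,,\qquad G_N=\exp\Gg_N\,.$$
With the Chevalley--Eilenberg differential, $C(\Gg)$ is a minimal algebra, whose cohomology is $H^\ast(\Gg)$. Its realization is the limit of a tower of fibrations between the spaces $K(G/G_N,1)$, hence a $K(G,1)$. This identifies (\ref{derham}) with (\ref{unit}) for $A=C(\Gg)$.

\section{Invisible Classes}

\subsection{Definition}

\begin{defn}
A class $c\in H^\ast(A_\cc)$ is {\bf invisible} if $\phi(c)=0$ for every simplicial set $X$ and every morphism $\phi:A\to\Omega(X)$. It is {\bf strongly invisible} if the same holds for every $\phi:A\to\Omega_\infty(X)$.
\end{defn}

Strongly invisible classes are invisible. By adjunction, the invisible classes in $H^i(A)$ form the kernel of~(\ref{unit}).

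It is convenient to treat the two notions together. A {\bf test} is a morphism $\phi:A\to\Omega_\infty(X)$ with $X$ finite and connected. The test is {\bf rational} if it maps $H^1(A)$ into $H^1(X,\qq)$.

\begin{lem}\label{finite}
A class killed by all tests is strongly invisible. A class killed by all rational tests is invisible.
\end{lem}
\begin{proof}
A non-zero cohomology class with coefficients in a field is non-zero on some cycle, hence on some finite connected subcomplex. A morphism to $\Omega(X)$ restricts to a rational test on such a subcomplex.
\end{proof}

\begin{numrmk}\label{flat}
A flat connection form on a manifold $M$, with values in $\varprojlim(\Gg/\Gg_N)\otimes\cc$, is the same thing as a morphism from $C(\Gg)$ to the complex de Rham algebra of $M$. The latter maps quasi-isomorphically to $\Omega_\infty(X)$, where $X$ is the smooth singular complex of $M$. So a strongly invisible class vanishes on all flat connections.
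\end{numrmk}

\subsection{Low degrees}

The following fact is standard. For its pro-$p$ version see \cite[\S2]{FKRS}.

\begin{prop}\label{low}
If $\Gg$ is finitely generated and pronilpotent, then (\ref{derham}) is injective for $i\leq2$.
\end{prop}
\begin{proof}
For $i\leq1$ this is clear. A non-zero class in $H^2(\Gg)$ defines a central extension $\tilde\Gg$ of $\Gg$ by $\qq$, again finitely generated and pronilpotent. Its image under (\ref{derham}) classifies the extension of groups $\qq\to\tilde G\to G$. The central $\qq$ lies in $\tilde\Gg_2$, since otherwise a continuous character of $\tilde\Gg$ would split the extension.

Let $g_1,\ldots,g_r$ be the exponentials of topological generators of $\tilde\Gg$. Every element of $\tilde G_2$ has the form $[g_1,h_1]\cdots[g_r,h_r]$. Indeed, a solution modulo $\tilde G_k$ can be corrected to a solution modulo $\tilde G_{k+1}$ by multiplying the $h_j$ by elements of $\tilde G_{k-1}$, and these corrections converge. Thus the central $\qq$ lies in the abstract commutator subgroup of $\tilde G$, and the extension of groups does not split.
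\end{proof}

\section{Twisted Cohomology}

\subsection{Twisting an algebra}

For $m\geq1$ let $R_m=\cc[[t]][s]/(s^m)$, with maximal ideal $\mm=(t,s)$. Thus $R_1=\cc[[t]]$. Put $K=\cc((t))$. If $R=R_m$ and $V$ is a complex vector space, write $V_R=V[[t]][s]/(s^m)$. We apply this degree by degree to graded vector spaces.

\begin{lem}\label{nak}
Suppose $V_R$ and $W_R$ carry $R$-linear differentials. An $R$-linear chain map $V_R\to W_R$ which is a quasi-isomorphism modulo $\mm$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The cone is complete and separated for the $\mm$-adic filtration, and its graded pieces are acyclic.
\end{proof}

Let $B$ be a commutative differential graded algebra over $\cc$, and let $\omega$ be a finite sum of $1$-cocycles of $B$ with coefficients in $\mm$. For a differential graded $B$-module $M$, we have the {\em twisted complex}
$$M^\omega_R=(M_R,\,d+\omega)\,.$$
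It is functorial in $M$, and compatible with the reduction $R_m\to R_1$. By Lemma~\ref{nak}, twisting preserves quasi-isomorphisms. If $M=B=A_\cc$, we write simply $A_R^\omega$.

\begin{defn}
An {\bf arc} in the algebra $A$ is a finite sum
$$a=\sum_j e_j\otimes f_j(t)\in H^1(A_\cc)\otimes t\,\cc[[t]]\,,$$
with linearly independent $e_j$. It is {\bf algebraic} if the $f_j$ generate a field of transcendence degree at most one over $\cc$. The {\bf span} of $a$ is the subspace of $H^1(A_\cc)$ spanned by its Taylor coefficients. The {\bf hull} of $a$ is the smallest subspace defined over $\qq$ which contains the span.
\end{defn}

\begin{defn}
Let $a$ be an arc and $\alpha\in H^1(A_\cc)$. The pair $(a,\alpha)$ is {\bf unobstructed} if for all $m$ and $i$ the reduction map
\begin{equation}\label{reduce}
H^i\big(A^{a+s\alpha}_{R_m}\big)[t^{-1}]\longrightarrow H^i\big(A^{a}_{R_1}\big)[t^{-1}]
\end{equation}
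is surjective. Given a test $\phi:A\to\Omega_\infty(X)$, the pair is {\bf unobstructed on $X$} if the same holds for the $A_\cc$-module $\Omega_\infty(X)$ in place of $A_\cc$.
\end{defn}

For $m=2$, the connecting homomorphism which follows (\ref{reduce}) is multiplication by $\alpha$. So for an unobstructed pair, $\alpha u$ is killed by a power of $t$, for every twisted class~$u$.

\subsection{Twisting a space}

Let $X$ be finite and connected, with fundamental group $\pi$, and let $\omega$ be as above, for $B=\Omega_\infty(X)$. Denote by $R(\omega)$ the ring $R$, on which $\gamma\in\pi$ acts as multiplication by $\exp\oint_\gamma\omega$.

\begin{lem}\label{local}
There is an isomorphism of $R$-modules
$$H^i\big(\Omega_\infty(X)^\omega_R\big)\cong H^i\big(X,R(\omega)\big)\,,$$
compatible with the reduction $R_m\to R_1$.
\end{lem}
\begin{proof}
On the universal cover $\tilde X$ write $\omega=df$, with $f\in\Omega^0_\infty(\tilde X)\otimes\mm$. For $\eta\in\Omega_\infty(X)_R$ we have
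$$d(e^f\eta)=e^f(d+\omega)\eta\qquad\text{and}\qquad\gamma^\ast(e^f\eta)=\Big(\exp\oint_\gamma\omega\Big)\,e^f\eta\,.$$
Integrating $e^f\eta$ over the simplices of $\tilde X$ therefore gives a chain map to the cochains of $X$ with values in $R(\omega)$. Modulo $\mm$, this is the ordinary de Rham quasi-isomorphism. Apply Lemma~\ref{nak}.
\end{proof}

We need the following theorem of Ax \cite[Theorem~3]{Ax}: if $f_1,\ldots,f_r\in t\,\cc[[t]]$ are linearly independent over $\qq$, and $r\geq1$, then
\begin{equation}\label{ax}
\operatorname{trdeg}_\cc\cc\big(f_1,\ldots,f_r,e^{f_1},\ldots,e^{f_r}\big)\geq r+1\,.
\end{equation}
We combine it with a device familiar from the theory of abstract homomorphisms of algebraic groups~\cite{BT}: a derivation of a field embeds that field in a ring of truncated polynomials.

\begin{prop}\label{split}
Let $a$ be an algebraic arc in $A$ and $\phi:A\to\Omega_\infty(X)$ a test. Suppose that $\alpha$ lies in the span of $a$, or that $\phi$ is rational and $\alpha$ lies in the hull of $a$. Then $(a,\alpha)$ is unobstructed on $X$.
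\end{prop}
\begin{proof}
For $\gamma\in\pi$, put
$$a(\gamma)=\oint_\gamma\phi(a)\in t\,\cc[[t]]\,,\qquad\alpha(\gamma)=\oint_\gamma\phi(\alpha)\in\cc\,.$$
If $a(\gamma)=0$, the linear form $x\mapsto\oint_\gamma\phi(x)$ on $H^1(A_\cc)$ kills the span of $a$. If $\phi$ is rational, this form is defined over $\qq$, so it kills the hull as well. In both cases $\alpha(\gamma)=0$.

Hence the homomorphism $\alpha:\pi\to\cc$ factors through $a(\pi)$, which is a finitely generated torsion-free abelian group. Let $f_1,\ldots,f_r$ be a basis of $a(\pi)$, and let $c_1,\ldots,c_r$ be the values of $\alpha$ on it. As $a$ is algebraic, the field $\cc(f_1,\ldots,f_r)$ has transcendence degree at most one. By (\ref{ax}), the series $e^{f_1},\ldots,e^{f_r}$ are algebraically independent over $\cc$.

In characteristic zero, derivations extend along every field extension. So there exists a $\cc$-linear derivation $D:K\to K$, in general discontinuous, such that $De^{f_j}=c_je^{f_j}$ for all $j$. It satisfies $De^{a(\gamma)}=\alpha(\gamma)e^{a(\gamma)}$ for all $\gamma\in\pi$. The map
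$$\sigma=\sum_{k<m}\frac{s^kD^k}{k!}:K\longrightarrow K[s]/(s^m)$$
is a ring homomorphism, reduces to the identity modulo $s$, and satisfies
$$\sigma\big(e^{a(\gamma)}\big)=e^{a(\gamma)+s\alpha(\gamma)}\,.$$
Therefore $\sigma$ is an additive, $\pi$-equivariant section of
$$R_m(\phi a+s\,\phi\alpha)[t^{-1}]\longrightarrow R_1(\phi a)[t^{-1}]\,.$$
It follows that this map of local systems is surjective on cohomology. Because $X$ is finite, inverting $t$ commutes with the cohomology of local systems on $X$. We conclude by Lemma~\ref{local}.
\end{proof}

\begin{cor}[vanishing]\label{vanish}
Let $a$ be an algebraic arc in $A$, and let $u,v\in A_\cc[[t]]$ be homogeneous, with $(d+a)u=0$ and $(d-a)v=0$. If $\alpha$ lies in the hull of $a$, every Taylor coefficient of $\alpha uv$ represents an invisible class. If $\alpha$ lies in the span of $a$, these classes are strongly invisible.
\end{cor}
\begin{proof}
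The series $\alpha uv$ is $d$-closed. Let $\phi$ be a test, rational in the first case. By Proposition~\ref{split} with $m=2$, we have $t^N\phi(\alpha u)=(d+\phi a)w$ for some $N$ and $w$. Then $t^N\phi(\alpha uv)=d\big(w\,\phi(v)\big)$, so every coefficient of $\phi(\alpha uv)$ is exact. Apply Lemma~\ref{finite}.
\end{proof}

\subsection{Duality}

For an algebra with duality, any obstruction at all kills the top class. The reason is that a morphism of non-zero degree has a retraction as a morphism of modules. Milivojevi\'c, Stelzig and Zoller~\cite{MSZ} use such retractions to transfer formality.

\begin{prop}\label{criterion}
Let $A$ have duality, and let $a$ be an algebraic arc in $A$. If $(a,\alpha)$ is obstructed for some $\alpha$ in the hull of $a$, then the top class is invisible. If $\alpha$ lies in the span of $a$, it is strongly invisible.
\end{prop}
\begin{proof}
Let $n$ be the dimension. By Lemma~\ref{finite}, we may suppose for a contradiction that there is a test $\phi:A\to\Omega_\infty(X)$, rational in the first case, and an $n$-cycle $z$ in $X$ on which the image of the top class is non-zero.

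Let $N$ be the differential graded $A_\cc$-module dual to $A_\cc$, graded by $N^i=\Hom_\cc(A_\cc^{n-i},\cc)$, with the usual signs. By Stokes' theorem,
$$\rho:\Omega_\infty(X)\longrightarrow N\,,\qquad\rho(\eta)(x)=\int_z\eta\wedge\phi(x)\,,$$
is a morphism of differential graded $A_\cc$-modules. Duality says that $\rho\phi:A_\cc\to N$ is a quasi-isomorphism. It remains one after twisting by $a+s\alpha$ over any $R_m$.

Now let $u\in H^i(A^a_{R_1})[t^{-1}]$. By Proposition~\ref{split}, the class $\phi(u)$ lifts to a class $w$ over $R_m[t^{-1}]$. Then $(\rho\phi)^{-1}\rho(w)$ is a lift of $u$. So $(a,\alpha)$ is unobstructed, contrary to assumption.
\end{proof}

\section{The Top Class}

\subsection{The Yang--Mills algebra}

\subsubsection{The Maxwell complex}

Let $n\geq2$, let $\Yy=\Yy_n$ be the Lie algebra~(\ref{ym}), graded by giving each $x_i$ weight one, and let $\Gg$ be its completion. Let $U$ be the enveloping algebra of $\Yy$. Connes and Dubois-Violette~\cite{CD} proved that
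\begin{equation}\label{res}
0\longrightarrow U\stackrel{x^T}{\longrightarrow}U^n\stackrel{M}{\longrightarrow}U^n\stackrel{x}{\longrightarrow}U\longrightarrow\qq\longrightarrow0
\end{equation}
is an exact sequence of left $U$-modules. Here $x$ is the column of generators,
$$M_{jk}=\delta_{jk}\sum_ix_i^2+x_jx_k-2x_kx_j\,,$$
and matrices act on rows by right multiplication. (Exactness does not depend on the choice of ground field of characteristic zero.)

Identify $H^1(\Gg)$ with $\qq^n$, and write $\xi\cdot\eta=\sum\xi_i\eta_i$.

\begin{lem}\label{maxwell}
Let $R=R_m$ and $\omega\in\mm^{\oplus n}$. The cohomology of $C(\Gg)^\omega_R$ is that of the complex
\begin{equation}\label{max}
R\stackrel{\omega}{\longrightarrow}R^n\stackrel{L_\omega}{\longrightarrow}R^n\stackrel{\omega^T}{\longrightarrow}R\,,\qquad L_\omega\xi=(\omega\cdot\omega)\xi-(\omega\cdot\xi)\omega\,,
\end{equation}
in degrees $0$ to $3$. This identification is compatible with reduction modulo $s$ and with the connecting homomorphisms.
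\end{lem}
\begin{proof}
Let $x_i$ act on $R$ by $\omega_i$. Applying $\Hom_U(-,R)$ to (\ref{res}) gives~(\ref{max}). So (\ref{max}) computes $H^\ast(\Yy,R)$. The same is true of the full Chevalley--Eilenberg complex, which is $\Hom(\Lambda\Yy,\cc)^\omega_R$, and the comparison is natural in the coefficient module.

The complex $\Hom(\Lambda\Yy,\cc)$ is the product of its weight components, and $C(\Gg)_\cc$ is their direct sum. By (\ref{res}), only finitely many of these components have cohomology. Hence the inclusion of the sum in the product is a quasi-isomorphism, and it stays one after twisting.
\end{proof}

\begin{cor}\label{ymdual}
The algebra $C(\Gg)$ has Betti numbers $1,n,n,1$, and has duality in dimension $3$.
\end{cor}
\begin{proof}
Take $\omega=0$ to get the Betti numbers. Then take $m=2$ and $\omega=s\alpha$. The connecting homomorphism from degree $2$ to degree $3$ is multiplication by $\alpha$. In (\ref{max}) it is $\xi\mapsto\alpha\cdot\xi$. So the pairing $H^1\times H^2\to H^3$ is perfect.
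\end{proof}

\subsubsection{An arc on the light cone}

Suppose that $n\geq3$, and put
$$a=\big(t-t^3,\;\sqrt{-1}\,(t+t^3),\;2t^2,\;0,\ldots,0\big)\,,\qquad\alpha=(0,0,1,0,\ldots,0)\,.$$
The arc $a$ is algebraic, and $\alpha$ lies in its span, being half the coefficient of $t^2$. We have
$$a\cdot a=0\qquad\text{and}\qquad a\cdot\alpha=2t^2\,.$$

\begin{lem}\label{obstructed}
The pair $(a,\alpha)$ is obstructed in $C(\Gg)$.
\end{lem}
\begin{proof}
We work in (\ref{max}), with $m=2$ and $t$ inverted. Let $\xi=da/dt$. Differentiating $a\cdot a=0$ gives $a\cdot\xi=0$, so $L_a\xi=0$. The direction of $a$ is not constant, so $\xi\notin Ka$.

Coboundaries always lift. So if the class of $\xi$ lifts, there exists $\eta\in K^n$ such that $L_{a+s\alpha}(\xi+s\eta)=0$ modulo $s^2$. The coefficient of $s$ in this equation reads
$$2(a\cdot\alpha)\,\xi-(\alpha\cdot\xi+a\cdot\eta)\,a=0\,.$$
As $a\cdot\alpha\neq0$, it follows that $\xi\in Ka$, a contradiction.
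\end{proof}

\subsection{Formal algebras}

Let $H$ be an algebra with duality and zero differential, and let $A\to H$ be its minimal model. The {\em resonance varieties} of $H$ are the closed cones
$${\cal R}^i_k=\{b\in H^1_\cc\mid\dim H^i(H_\cc,b)\geq k\}\,,$$
where $b$ acts by multiplication.

\begin{prop}\label{linear}
If the top class of $A$ is not invisible, then every irreducible component of every ${\cal R}^i_k$ is a linear subspace defined over $\qq$.
\end{prop}
\begin{proof}
Let $V\neq0$ be a component. Choose finitely many points of $V$ which span the same linear space as $V$, one of which lies on no other component. Choose an irreducible curve in $V$ through them, a formal parametrization $b(t)$ of one of its branches, and a non-zero regular function $f$ on the curve vanishing at $b(0)$. Then $a=f(b(t))\,b(t)$ is an algebraic arc whose span contains $V$. The components being cones, $a$ is a $K$-point of $V$ and of no other component.

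Let $\alpha$ lie in the hull of $a$. By Proposition~\ref{criterion}, the pair $(a,\alpha)$ is unobstructed in $A$, hence in $H$. Consider the finite free complex $\big(H\otimes K[[s]],\,a+s\alpha\big)$ over $K[[s]]$. It is a direct sum of shifted copies of $K[[s]]$ and of complexes $s^e:K[[s]]\to K[[s]]$, with $e\geq0$. A summand with $e>0$ would violate the surjectivity of (\ref{reduce}) for $m=e+1$. So the generic and the special fibre have the same Betti numbers, and $a+s\alpha$ is a $K((s))$-point of ${\cal R}^i_k$.

This point has coordinates in $\cc[[t]][s]$, and lies on some component. Setting $s=0$ shows that this component is $V$. Setting $t=0$ and $s=1$ then shows that $\alpha\in V$. Thus $V$ is the hull of $a$.
\end{proof}

An alternating $3$-form on a vector space $W$ defines an algebra with duality $H=\qq\oplus W\oplus W^\vee\oplus\qq$. By a theorem of Sullivan~\cite{Sul3}, $H$ is the cohomology of a closed oriented $3$-manifold. The next two examples therefore show that invisibility is not determined by the cohomology ring.

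\begin{numex}
Let $W=\qq^7$ be the imaginary octonions, with the $3$-form $(x\times y)\cdot z$. Multiplication $H^1\to H^2$ by $b$ is the cross product with $b$, and
$$b\times(b\times x)=(b\cdot x)\,b-(b\cdot b)\,x\,.$$
If $b\cdot b\neq0$, the kernel of this multiplication is $\cc b$. If $b\cdot b=0$, the square of the cross product with $b$ has rank at most one, so the kernel has dimension at least three. Hence ${\cal R}^1_1$ is the irreducible quadric $b\cdot b=0$. The top class of the minimal model of $H$ is invisible, although it is a product of three classes of degree one.
\end{numex}

\begin{numex}
Let $F$ be a quadratic number field and $W=F^3$, with the $3$-form $\operatorname{Tr}_{F/\qq}\det$. Over $\cc$, this is the sum of two determinants, on Galois conjugate subspaces $W_1$ and $W_2$. For $b=(b_1,b_2)$, the dimension of $H^1(H_\cc,b)$ is $1$ if both $b_j$ are non-zero, and at least $3$ otherwise. So ${\cal R}^1_3=W_1\cup W_2$. These components are linear but not rational, and again the top class is invisible.
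\end{numex}

\subsection{Conclusions}

\begin{them}\label{main}
Let $n\geq3$. Let $\Gg$ be the pronilpotent completion of the Yang--Mills Lie algebra $\Yy_n$ over $\qq$, and let $G=\exp\Gg$. Then $H^\ast(\Gg)$ is a Poincar\'e duality algebra with Betti numbers $1,n,n,1$, and:

(i) the de Rham map $H^i(\Gg)\to H^i(G,\qq)$ is injective for $i\leq2$ and zero for $i=3$;

(ii) the generator of $H^3(\Gg)$ vanishes as a characteristic class of every flat connection form, on every manifold, with values in the completion of $\Yy_n\otimes\rr$ or $\Yy_n\otimes\cc$.
\end{them}

\begin{caveat}
The method needs classes of degree one. It says nothing about the best known case of the non-triviality problem, that of the Lie algebra of all formal vector fields. Nor do we decide whether (\ref{derham}) can have a kernel when $\Gg$ is the Malcev Lie algebra of a finitely presented group.
\end{caveat}

\begin{proof}
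The cohomology was computed in Corollary~\ref{ymdual}, and injectivity in low degrees is Proposition~\ref{low}. By Lemma~\ref{obstructed} and Proposition~\ref{criterion}, the top class is strongly invisible. In particular it is invisible, which gives the rest of~(i). Part (ii) follows from Remark~\ref{flat}.
\end{proof}

\begin{prop}[all degrees]
The de Rham map~(\ref{derham}) is injective in degree $i$ for all finitely presented pronilpotent Lie algebras with finite-dimensional cohomology if and only if $i\leq2$.
\end{prop}
\begin{proof}
One direction is Proposition~\ref{low}. For $i\geq3$, take the product of the Lie algebra of Theorem~\ref{main} with an abelian Lie algebra of dimension $i-3$. Its cochain algebra has duality in dimension $i$. Its complexes twisted by $a+s\alpha$ are finite direct sums of shifted copies of those of $C(\Gg)$. So $(a,\alpha)$ is still obstructed, and Proposition~\ref{criterion} applies.
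\end{proof}

\begin{prop}[three-manifolds]
Let $G$ be as in Theorem~\ref{main}. For all large $N$, the top class comes from a class $c_N\in H^3(G/G_N,\qq)$, and there is a closed oriented $3$-manifold $M$ with a homomorphism $\pi_1(M)\to G/G_N$ which pulls $c_N$ back to a non-zero class. No such homomorphism lifts to $G$.
\end{prop}
\begin{proof}
For large $N$, the top class comes from $H^3(\Gg/\Gg_N)=H^3(G/G_N,\qq)$. Any preimage $c_N$ is non-zero, so it is non-zero on an integral homology class. Every integral class of degree $3$ is represented by a closed oriented manifold, and we take a suitable component. The pullback of $c_N$ to $G$ vanishes by Theorem~\ref{main}, which excludes a lift.
\end{proof}

\begin{numrmk}
Part (ii) of the theorem also applies to a Banach Lie algebra. Give each weight component of $U\otimes\rr$ the quotient of the $\ell^1$-norm on words. The series in the completion of $\Yy_n\otimes\rr$ whose components have summable norms form a Banach Lie algebra. The top class restricts to a continuous class on it, which is non-zero because it is non-zero on $\Yy_n$. It vanishes on every flat connection form with values in this Banach Lie algebra.
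\end{numrmk}

\end{document}
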